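\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,mathtools}
\allowdisplaybreaks

\let\pa\partial
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mean}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Convergence and blow-up under detailed balance]{Detailed balanced
cross-diffusion equations: convergence of the master equation and blow-up
of its limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daus, Desvillettes and Dietert obtained weak solutions of the multi-species
Shigesada--Kawasaki--Teramoto (SKT) system with detailed balance as limits of
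a master equation, in one dimension and with self-diffusion. We prove this
limit in every dimension, for all data of finite entropy, without requiring
self-diffusion, and in the endpoint Lebesgue spaces. As long as a positive
smooth solution exists, the convergence is of second order, with no smallness
condition. We then show that the limit need not remain smooth, or even
bounded. With at least $41$ species and in every sufficiently large dimension,
there are SKT systems with positive coefficients and detailed balance whose
solutions blow up in $L^\infty$ in finite time from smooth positive data.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the SKT population model \cite{SKT} for $n$
species on the torus $\T^d=\R^d/\Z^d$, in the absence of reactions:
\begin{equation}\label{skt}
 \pa_t u_i=\Delta\big(D_iu_i+F_i(u)\big),\qquad
 F_i(u)=u_i\sum_jA_{ij}u_j,
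\end{equation}
where $D_i\ge0$ and $A_{ij}\ge0$. We always impose the \emph{detailed balance
condition}
\begin{equation}\label{db}
 \pi_iA_{ij}=\pi_jA_{ji}\qquad\text{for some constants }\pi_i>0 .
\end{equation}
Chen, Daus and J\"ungel \cite{CDJ} found that it makes the entropy
\[
 \mathcal H(u)=\sum_i\pi_i\int_{\T^d}(u_i\log u_i-u_i+1)\,\dd x
\]
decrease, and they deduced the existence of global weak solutions. Daus,
Desvillettes and Dietert \cite{DDD} traced \eqref{db} back to the
reversibility of a particle system, whose formal mean-field limit is a master
equation on a grid. Their main theorem concerns $d=1$, $A_{ii}>0$ and
continuous positive data. It states that, as the grid is refined, a subsequence
of the discrete solutions converges in $L^p$, $p<4$, to a weak solution of
\eqref{skt}.

We address two questions left by that theorem. The first is how general the
limit is and how fast it is reached; see Theorem~\ref{thm:conv}. The second is
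whether the limit is in fact a global classical solution for smooth positive
data. This would give the strongest form of the theorem, namely second-order
convergence of the whole sequence on every time interval. Our main result,
Theorem~\ref{thm:blow}, shows that global classical solvability fails under
detailed balance: the densities can become infinite in finite time.

On the discrete side, J\"ungel and Zurek \cite{JZ} proved subsequential $L^2$
convergence of a finite-volume scheme for data of finite entropy. They allow
general meshes and reactions, but need $A_{ii}>0$ and give no rate. Stability
estimates for the master equation were obtained in \cite{BMM,BBM} for two
species in dimension one, under a smallness condition on the solution. For the
continuous system with $D_i>0$, weak solutions without self-diffusion are known
from \cite{LM,DHJ}. Existence under conditions other than \eqref{db} is studied
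in \cite{CDJ,CJW,DH}.

As for regularity, Bai, Guo and Zhou \cite{BGZ} recently proved global
classical solvability and boundedness for two species in every dimension (with
$D_i>0$, Neumann conditions and competitive reactions). For two species with
positive cross-diffusion, \eqref{db} is automatic, so it is the natural
hypothesis under which to seek an extension to more species. Singular solutions
of general quasilinear parabolic systems are known \cite{SJ,Moo}. There the
coefficients are functions designed to fit a given singularity, a freedom which
\eqref{skt} does not offer. We know of no earlier example of blow-up for
\eqref{skt} under \eqref{db}.

\section{Limit of the master equation}

Let $h=1/M$ with $M\in\mathbb N$. We identify functions on the grid
$(h\Z/\Z)^d$ with functions on $\T^d$ that are constant on the cubes of side
$h$ centred at the grid points. Let $\nabla_h$ be the forward difference
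gradient and $\Delta_h$ the nearest-neighbour Laplacian. The master equation is
\begin{equation}\label{ode}
 \pa_tu_i^h=\Delta_h\big(D_iu_i^h+F_i(u^h)\big),\qquad
 u^h(0)=\text{cell averages of }u^0 .
\end{equation}
We call $u\ge0$ a weak solution of \eqref{skt} if $u_i$ and $F_i(u)$ are
integrable on each $Q_T=(0,T)\times\T^d$ and
\[
 \int_{\T^d}u_i^0\varphi(0)+\int_0^\infty\!\!\int_{\T^d}
 \Big(u_i\,\pa_t\varphi+\big(D_iu_i+F_i(u)\big)\Delta\varphi\Big)=0
 \quad\text{for all }\varphi\in C_c^2([0,\infty)\times\T^d).
\]
Species $i$ is called \emph{diffusive} if $D_i+A_{ii}>0$.

\begin{theorem}\label{thm:conv}
Let $d,n\ge1$, let $D_i,A_{ij}\ge0$ satisfy \eqref{db}, and let $u^0\ge0$ have
finite entropy. Then \eqref{ode} has a unique global nonnegative solution.
\begin{enumerate}
\item[(i)] Assume that $i$ or $j$ is diffusive whenever $A_{ij}>0$. Then a
subsequence of $u^h$ converges weakly in $L^1(Q_T)$, for all $T$, to a weak
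solution $u$ of \eqref{skt}. If $D_i>0$, then $u_i^h\to u_i$ strongly in
$L^{1+2/d}(Q_T)$ and $\sqrt{u_i}\in L^2(0,T;H^1)$. If $A_{ii}>0$, then
$u_i^h\to u_i$ strongly in $L^{2+2/d}(Q_T)$ and $u_i\in L^2(0,T;H^1)$.
\item[(ii)] Assume instead that \eqref{skt} has a smooth positive solution $u$
on $[0,T]\times\T^d$ with datum $u^0$, and let $\bar u$ be its restriction to
the grid. Then
\[
 \sup_{0\le t\le T}\|u^h(t)-\bar u(t)\|_{L^1}\le Ch^2
\]
with $C$ independent of $h$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:blow}
There is $d_0$ with the following property. For every $d\ge d_0$ and $n\ge41$
there are coefficients $A_{ij}>0$ satisfying \eqref{db} and an exponent
$\gamma\in(0,1)$ such that, for every choice of $D_i\ge0$, system \eqref{skt}
has a smooth solution on $[0,T_*)\times\T^d$, for some $T_*\in(0,\infty)$, with
\[
 c\le\Big(|x|+(T_*-t)^{1/(2+\gamma)}\Big)^{\gamma}\,u_i(t,x)\le C
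 \qquad\text{for all }i .
\]
Here $c,C>0$ and $|x|$ is the distance to the origin in $\T^d$.
\end{theorem}

In the setting of \cite{DDD}, Theorem~\ref{thm:conv} reaches the endpoint space
$L^4$. (The proof is the same when continuous data are sampled at the grid
points. The linear interpolant used in \cite{DDD} is a moving average of $u^h$,
so it converges too.) For the data of Theorem~\ref{thm:blow}, both parts of
Theorem~\ref{thm:conv} apply. The whole sequence $u^h$ converges to $u$ before
$T_*$, and subsequences converge to global weak solutions. All these limits are
unbounded, and $\|u^h\|_{L^p(Q_{T_*})}\to\infty$ for
$p\ge(d+2+\gamma)/\gamma$.

We have not estimated $d_0$, and $41$ is not claimed to be optimal. Regularity
for many species in low dimension, including $d=1$, is not decided here.
Neither is the uniqueness of the limit after a singularity, nor the validity of
(i) when two non-diffusive species interact.

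The rest of this section proves Theorem~\ref{thm:conv}.

\subsection{Estimates on the grid}

System \eqref{ode} preserves nonnegativity, positivity and the mass of each
species, so its solution is global. As in \cite{DDD}, we multiply by
$\pi_i\log u_i^h$, symmetrise with \eqref{db}, and use
$(a-b)(\log a-\log b)\ge4(\sqrt a-\sqrt b)^2$. With Jensen's inequality for the
initial data, this gives
\begin{equation}\label{ent}
 \mathcal H(u^h(t))+\int_0^t\Big(4\sum_i\pi_iD_i\big\|\nabla_h\sqrt{u^h_i}\big\|_2^2
 +2\sum_{i,j}\pi_iA_{ij}\big\|\nabla_h\sqrt{u^h_iu^h_j}\big\|_2^2\Big)
 \le\mathcal H(u^0).
\end{equation}
The case of data which vanish somewhere follows by continuous dependence. The
Gagliardo--Nirenberg inequality, applied to multilinear interpolants, yields
for grid functions
\begin{equation}\label{gn}
 \|g\|_{2+2q/d}^{2+2q/d}\le C\|g\|_q^{2q/d}
 \big(\|\nabla_hg\|_2^2+\|g\|_q^2\big),\qquad q=1,2 .
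\end{equation}
Following \cite{DHJ}, we take $g=(u_i^hu_j^h)^{1/2}$ and $q=1$. Hence
$u_i^hu_j^h$ is bounded in $L^{1+1/d}(Q_T)$ whenever $A_{ij}>0$.

\subsection{Identification of the limit}

By \eqref{ent}, $u^h$ is equi-integrable, so a subsequence converges weakly in
every $L^1(Q_T)$ to some $u$. If $i$ is diffusive, then $u_i^h$ is bounded in
$L^2(0,T;BV)$ and $\pa_tu_i^h$ is bounded in $L^1(0,T;C^2(\T^d)^*)$. By the
Aubin--Lions lemma \cite{Sim}, we may assume that $u_i^h\to u_i$ in $L^1$ and
almost everywhere. The $H^1$ bounds for the limit follow from \eqref{ent}.

If $A_{ii}>0$, apply \eqref{gn} to $g=(u_i^h-K)_+$ with $q=1$. If $D_i>0$,
apply it to $g=((u_i^h)^{1/2}-K)_+$ with $q=2$. The entropy bound shows that
$\sup_{h,t}\|g\|_q\to0$ as $K\to\infty$. Thus $(u_i^h)^{2+2/d}$, respectively
$(u_i^h)^{1+2/d}$, is equi-integrable, and Vitali's theorem gives the strong
convergences.

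Let $A_{ij}>0$ with $i$ diffusive. By Egorov's theorem, $u_i^h$ converges
uniformly to a bounded limit outside a set of arbitrarily small measure. This
identifies the weak $L^{1+1/d}$ limit of $u_i^hu_j^h$ as $u_iu_j$. Since
$\Delta_h\varphi\to\Delta\varphi$ uniformly, (i) follows.

\subsection{Error estimate}

We use the relative entropy, which serves for weak--strong uniqueness in
\cite{CJ}. Put $R_i=u_i^h/\bar u_i$ and
$H=\sum_i\pi_i\int\bar u_i(R_i\log R_i-R_i+1)$. Taylor's formula shows that
$H(0)\le Ch^4$, and that $\bar u$ solves the equation in \eqref{ode} up to a
residual bounded by $Ch^2$.

For positive grid functions $f$ and $\bar f$ with ratio $R=f/\bar f$, the
inequality $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$ gives
\[
 \int\big(\log R\,\Delta_hf-(R-1)\Delta_h\bar f\big)
 =\int\bar f\,(R\Delta_h\log R-\Delta_hR)
 \le-(\min\bar f)\,\|\nabla_h\sqrt R\|_2^2 .
\]
We apply this with $f=u_i^h$ and $f=u_i^hu_j^h$ in
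$\dot H=\sum_i\pi_i\int(\log R_i\,\pa_tu_i^h-(R_i-1)\pa_t\bar u_i)$. With
$g_{ij}=\sqrt{R_iR_j}-1$ and \eqref{db}, we obtain
\[
 \dot H\le\frac12\sum_{i,j}\pi_iA_{ij}\Big(\int(R_i-1)(R_j-1)
 \Delta_h(\bar u_i\bar u_j)-c\|\nabla_hg_{ij}\|_2^2\Big)
 +Ch^2\sum_i\|R_i-1\|_1 .
\]
Now $(R_i-1)(R_j-1)=g_{ij}^2-(\sqrt{R_i}-\sqrt{R_j})^2$ and
$\|\sqrt{R_i}-1\|_2^2\le CH$. As the masses are bounded, we also have
$\|g_{ij}\|_1^2+\|R_i-1\|_1^2\le CH$. Finally \eqref{gn} implies
$\|g_{ij}\|_2^2\le\eta\|\nabla_hg_{ij}\|_2^2+C_\eta\|g_{ij}\|_1^2$ for every
$\eta>0$. Therefore $\dot H\le CH+Ch^4$, and Gronwall's lemma proves (ii).
\qed

\section{Formal large-dimension limit}

This section explains the idea behind Theorem~\ref{thm:blow}. Only its notation
is used in the proof. Set
\[
 \eps=\sqrt{2/d},\qquad \rho=1+\eps\zeta,\qquad
 Q_i(w)=w_i\Big(c_i+\sum_jB_{ij}w_j\Big),
\]
and let a prime denote $\pa_\zeta$. In the variables $\tau=-\log(-t)$ and
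$\rho=|x|^2/(-2dt)$, radial solutions of $\pa_tw=\Delta(w+\eps Q(w))$ satisfy
\[
 \pa_\tau w-\rho w''+\zeta w'=Q(w)'+\eps\rho\,Q(w)'' .
\]
A nonconstant solution which is periodic in $\tau$ corresponds to a singularity
at $(t,x)=(0,0)$. As $d\to\infty$ we are left with viscous conservation laws
with a linear drift.

A viscous shock of strength $L$, which we call a \emph{front}, is a stationary
solution up to an error exponentially small in $L$. This error cannot simply be
corrected. Indeed, the linearised equation has a solvability condition at each
\emph{sonic point}, a point $\Lambda$ away from the shock which is an
eigenvalue of $DQ(w(\Lambda))$. However, an extremely weak force suffices to
meet these conditions. It can be supplied by species with very small weights
$\pi_i$, which is compatible with \eqref{db}.

We therefore add pairs of such species, called \emph{oscillators}, which the
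fronts drive around a Lotka--Volterra cycle. At a distant point $\Lambda$, an
oscillator located at $y$ exerts a mean force proportional to
$(\Lambda-y)^{-3}$ and to the oriented area of the cycle. Oscillators of both
orientations at several locations can thus balance all the conditions. One
further species then turns the singularity into unbounded growth.

Viscous shocks on shrinking spheres also appear in the blow-up of the
Keller--Segel system \cite{CGMN}. The technical framework below is a
Lyapunov--Schmidt reduction.

\section{Rigorous construction of a periodic profile}

Fix a nonconstant positive periodic solution $a^+(\theta)$ of
\[
 \dot a_1=a_1(1-a_2),\qquad\dot a_2=a_2(a_1-1),
\]
with period $P$, and put $a^-(\theta)=a^+(-\theta)$. The mean of
$a_1^\pm\dot a_2^\pm$ is $\pm\mathcal A$, where $P\mathcal A>0$ is the area
enclosed by the orbit. Let $L$ be large and set
\[
 \delta=e^{-\sqrt L},\qquad\kappa=\delta^2,\qquad\omega=\delta^3,\qquad
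 \nu=\delta^{20}.
\]
The dimension is always taken large in terms of $L$; in particular
$\eps\le e^{-2L}$. In this section $c,C$ are independent of $L$ and $d$. We
write $f\lesssim g$ or $f=\cO(g)$ if $|f|\le L^Cg$. A quantity is
\emph{negligible} if it is at most $e^{-cL}$. It remains so after division by
any fixed power of $\delta$.

Let $\HH=H^1(\R/P\Z)$, which is an algebra, and let $J=(-1/\eps,\infty)$.
Functions of $(\theta,\zeta)$ are viewed as maps $J\to\HH$. We put
$Y=L^2(J;\HH)$, with norm $\|\cdot\|$, and define $X$ by the norm
\[
 \|z\|_X=\|z\|_{L^\infty(J;\HH)}+\|z'\|+\|\rho z''\| .
\]
The space $X$ is an algebra, uniformly in $d$. To see this, take compactly
supported weights $0\le\varrho\le\rho$ with $|\varrho'|\le1$. Integration by
parts shows that $I=\int\varrho^2|z'|_\HH^4$ satisfies
$I\le3\|z\|_X^2I^{1/2}$, and we let $\varrho$ increase to $\rho$.

For $|\Lambda|\le CL$ define
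\[
 \cT_\Lambda=\omega\pa_\theta-\rho\pa_\zeta^2+(\zeta-\Lambda)\pa_\zeta .
\]
Let $\Gamma_\Lambda$ be the probability density on $J$ with
$(\rho\Gamma_\Lambda)'=-(\zeta-\Lambda)\Gamma_\Lambda$. It is a shifted gamma
density of mean $\Lambda$ and variance $1+\eps\Lambda$. As $d\to\infty$, it
tends to the unit Gaussian centred at $\Lambda$, uniformly and in $L^1$. In
particular it is negligible in $L^1\cap L^2$ outside
$\{|\zeta-\Lambda|\le L/2\}$. We write
\[
 \av f_\Lambda=\int_Jf\,\Gamma_\Lambda\,\dd\zeta,\qquad
 \mean f_\Lambda=\frac1P\int_0^P\av f_\Lambda\,\dd\theta,
\]
so that
\begin{equation}\label{avg}
 \av{\cT_\Lambda z}_\Lambda=\omega\,\pa_\theta\av z_\Lambda
 \qquad\text{for }z\in X .
\end{equation}
Let $\chi_\Lambda$ be a fixed smooth nonnegative bump, translated to have
support in $[\Lambda-1,\Lambda+1]$ and normalised by
$\av{\chi_\Lambda}_\Lambda=1$.

\begin{proposition}\label{prop}
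For $L$ large there are numbers $|c_i|\le CL$ and $\pi_i>0$, $1\le i\le40$, for
which the following holds whenever $d\ge d_0(L)$. Put
$\Sigma(w)=\sum_i\pi_i(1+\eps c_i)w_i$ and
\[
 \mathcal W=\big\{(w,B)\in X^{40}\times\R^{40\times40}:\ \|w_i\|_X\le L^2,\
 |B_{ij}|\le6L,\ \mean{\rho\,\Sigma(w)'}_0\ge1\big\}.
\]
Let $e:\mathcal W\to Y^{40}$ have supremum norm and Lipschitz constant at most
$e^{-L}$. Then there is $(w,B)\in\mathcal W$ with $\inf w_i>0$, $B_{ij}\ge0$,
$\pi_iB_{ij}=\pi_jB_{ji}$ and
\begin{equation}\label{profile}
 \cT_0w=Q(w)'+e(w,B).
\end{equation}
\end{proposition}

The proof takes up the rest of the section.

\subsection{The drift operator}

\begin{lemma}\label{lem:drift}
There is a linear map $S_\Lambda:H^2(\R/P\Z)\times Y\to X$ such that
$z=S_\Lambda(a,f)$ solves
\[
 \cT_\Lambda z=\tilde f:=f+(\omega\dot a-\av f_\Lambda)\chi_\Lambda,\qquad
 \av z_\Lambda=a,
\]
and satisfies, for all $\zeta\in J$,
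\begin{gather}
 \|z'\|+\|\rho z''\|\le C\|\tilde f\|,\qquad
 |z(\cdot,\zeta)-a|_\HH\le C(1+|\zeta-\Lambda|)^{1/2}\|\tilde f\|,\label{d1}\\
 \big|z(\cdot+\omega\log^+|\zeta-\Lambda|,\zeta)-a\big|_\HH\le C\|\tilde f\|.
 \label{d2}
\end{gather}
There is also a linear map $S_\Lambda^0:Y\to X$, of norm at most $C/\omega$,
with $\cT_\Lambda S^0_\Lambda f=f-\mean f_\Lambda\chi_\Lambda$.
\end{lemma}

\begin{proof}
We first solve
$\omega\pa_\theta\psi-(\rho\psi')'+((\zeta-\Lambda)\psi)'=\tilde f'$ on a
compact subinterval of $J$ with Dirichlet conditions. Testing in $\HH$ with
$\rho\psi$ gives
\[
 \|\rho\psi'\|^2+\tfrac12(1+\eps\Lambda-\eps^2)\|\psi\|^2
 =-\int(\tilde f,\rho\psi'+\eps\psi)_\HH .
\]
The Lax--Milgram lemma, applied to each Fourier mode in $\theta$, yields a
solution with $\|\psi\|+\|\rho\psi'\|\le C\|\tilde f\|$. A weak limit of these
solution operators solves the equation on $J$.

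Let $z$ be the primitive of $\psi$ with $\av z_\Lambda=a$. Then
$\cT_\Lambda z-\tilde f$ does not depend on $\zeta$. Integrating against
$\Gamma_\Lambda$, as in \eqref{avg}, shows that it vanishes. The
Cauchy--Schwarz inequality completes \eqref{d1}. For $|\zeta-\Lambda|>1$, the
$\zeta$-derivative of the function in \eqref{d2} is a translate in $\theta$ of
$(\tilde f+\rho z'')/(\zeta-\Lambda)$. Its $\HH$-norm has integral at most
$C\|\tilde f\|$, which proves \eqref{d2}. To obtain $S_\Lambda^0$, let $a$ be
the primitive of $(\av f_\Lambda-\mean f_\Lambda)/\omega$ with mean zero.
\end{proof}

\subsection{Fronts}

Let $\lambda_0(\xi)$ solve $\lambda_0''+(\lambda_0-\xi)\lambda_0'=0$ with
$\lambda_0(0)=0$ and $\lambda_0'(0)=L^2/2$. It is odd and increasing, and
$L^{-1}\lambda_0(\cdot/L)\to\tanh(\cdot/2)$ in $C^1_{\rm loc}$ as $L\to\infty$.
Hence $\lambda_0-\xi\ge L/2$ on $[100/L,2]$, and the equation gives
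$\lambda_0'\le CL^2e^{-L\xi/2}$ on $[0,2]$.

Multiply $\lambda_0'$ by an even cut-off which equals $1$ on $[-1,1]$ and is
supported in $[-2,2]$, and let $\lambda$ be the odd primitive of the product.
Then $\lambda=\pm\ell$ for $\pm\xi\ge2$, where $\ell/L\to1$, and
$\lambda'/(2L)$ tends to the Dirac mass at $0$. The function
$\lambda''+(\lambda-\xi)\lambda'$ is supported in $[-2,2]$ and negligible in
$C^1$. Treating $|\xi|\le100/L$ and $|\xi|\ge100/L$ separately, we also find
\begin{equation}\label{coer}
 \lambda'+(\lambda-\xi)\tanh\xi\ge10\qquad\text{for }|\xi|\le L/4 .
\end{equation}

A \emph{front at $p$}, where $|p|\le CL$, consists of two species $U_\pm$ with
weights $\pi_+=5$, $\pi_-=1$, and with flux and reference profile
\[
 Q^p_\pm(U)=U_\pm\big(p-3L+3L(U_++U_-)\big)\mp2LU_+U_-,\qquad
 \bar U_\pm=\frac12\pm\frac{\lambda(\zeta-p)}{4L}.
\]
Thus $B_{++}=B_{--}=3L$, $B_{+-}=L$ and $B_{-+}=5L$, in accordance with
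detailed balance. For any pair $f_\pm$ write $f_s=f_++f_-$ and $f_m=f_+-f_-$.
Then
\[
 Q^p_s=(p-3L)U_s+3LU_s^2,\qquad Q^p_m=U_m(p-3L+3LU_s)-L(U_s^2-U_m^2).
\]
In these coordinates, with $\lambda=\lambda(\zeta-p)$,
\[
 DQ^p(\bar U)=\begin{pmatrix}p+3L&0\\ \frac32\lambda-2L&p+\lambda\end{pmatrix}.
\]
It follows that $\cT_0\bar U-Q^p(\bar U)'$ is negligible in $Y$. The sonic
points of the front are
\[
 \Lambda_1=p-\ell,\qquad\Lambda_2=p+\ell,\qquad\Lambda_3=p+3L .
\]
With $q(\zeta)=(\frac32\lambda-2L)/(\lambda-3L)$, the corresponding left
eigenvectors $l_k=(l_{k,+},l_{k,-})$ are given by
$l_k\cdot f=f_m+q(\Lambda_k)f_s$ for $k=1,2$ and $l_3\cdot f=f_s$. They are
bounded, and
\begin{equation}\label{lk}
 (l_{1,+},l_{2,+},l_{3,+})\to(\tfrac{15}8,\tfrac54,1)\qquad
 \text{as }L\to\infty .
\end{equation}

\begin{lemma}\label{lem:front}
Let $\mathcal Uz=\cT_0z-(DQ^p(\bar U)z)'$. There are linear maps
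$\mathcal K:Y^2\to X^2$ and $\Pi:Y^2\to\R^3$ such that
$\|\mathcal K\|\lesssim\omega^{-2}$ and $\mathcal U\mathcal Kf=f$ whenever
$\Pi f=0$. The functionals $f\mapsto\Pi_kf-l_k\cdot\mean f_{\Lambda_k}$ have
negligible norm.
\end{lemma}

\begin{proof}
Put $\xi=\zeta-p$ and call $\{|\xi|\le2\}$ the layer. We begin with the scalar
operator $\mathcal Sz=\cT_0z-((p+\lambda)z)'$. It equals $\cT_{\Lambda_1}$ to
the left of the layer and $\cT_{\Lambda_2}$ to the right. Let $\eta_2$ be
smooth, equal to $0$ for $\xi\le1$ and to $1$ for $\xi\ge2$, and let $\eta_1$
be its reflection. For $g\in Y$, the function
\[
 g_0=g-\sum_{k=1,2}\Big(\mean g_{\Lambda_k}\chi_{\Lambda_k}
 +\mathcal S(\eta_kS^0_{\Lambda_k}g)\Big)
\]
is supported in the layer, and $\|g_0\|\lesssim\omega^{-1}\|g\|$. Write
$g_0=b(\theta)\lambda'+G'$ with $b=(2\ell)^{-1}\int g_0\,\dd\zeta$ and with $G$
supported in the layer.

Let $\mathcal S_1$ be $\mathcal S$ with $\rho$ replaced by $1$. Then
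\[
 \mathcal S_1\Phi'=(\mathcal L\Phi)',\qquad
 \mathcal L\Phi=\omega\pa_\theta\Phi-\Phi''-(\lambda-\xi)\Phi'-\Phi .
\]
Let $a$ be the periodic solution of $\omega\dot a-a=b$, so that
$|a|_\HH\le|b|_\HH$. Then $\mathcal S_1(a\lambda')=b\lambda'$ up to an error
which is negligible relative to $\|g\|$.

Next we solve $\mathcal L\Phi=G$ on $|\xi|<L/4$ with Dirichlet conditions.
Testing with $\Phi\cosh\xi$ gives
\[
 \int\Big(|\Phi'|_\HH^2+\tfrac12\big(\lambda'+(\lambda-\xi)\tanh\xi-4\big)
 |\Phi|_\HH^2\Big)\cosh\xi=\int(G,\Phi)_\HH\cosh\xi .
\]
By \eqref{coer}, a solution exists and
$\int(|\Phi'|_\HH^2+|\Phi|_\HH^2)\cosh\xi\le C\|G\|^2$. On each Fourier mode,
$\omega\pa_\theta-\pa_\xi^2$ gains two $\xi$-derivatives locally, with
constants independent of the frequency. Using this twice, we get
$\|\Phi\|_{H^3((\xi-1,\xi+1);\HH)}\lesssim e^{-|\xi|/2}\|g_0\|$ for
$|\xi|\le L/5$.

Let $\eta$ be a cut-off equal to $1$ for $|\xi|\le L/8$ and supported in
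$|\xi|\le L/5$, and put
\[
 \mathcal K_0g=\eta_1S^0_{\Lambda_1}g+\eta_2S^0_{\Lambda_2}g
 +a\lambda'+(\eta\Phi)' .
\]
Then $\|\mathcal K_0\|\lesssim\omega^{-1}$. Since $|\rho-1|\lesssim\eps$ on the
support of $\eta$, we have
\[
 \mathcal S\mathcal K_0g+\sum_{k=1,2}\mean g_{\Lambda_k}\chi_{\Lambda_k}
 =(1+\mathcal N)g,
\]
where $\mathcal N$ is an operator of negligible norm on $Y$.

For the system, set $z_s=S^0_{\Lambda_3}f_s$ and $\Pi_3f=\mean{f_s}_{\Lambda_3}$.
By the definition of $q$,
\[
 \mathcal S(z_m+qz_s)=(\mathcal Uz)_m+q\,(\mathcal Uz)_s+Ez_s,
\]
where $E$ is a first-order operator in $\zeta$ with coefficients $\cO(1)$
supported in the layer. We therefore take
\[
 g=(1+\mathcal N)^{-1}(f_m+qf_s+Ez_s),\qquad z_m=\mathcal K_0g-qz_s,\qquad
 \Pi_kf=\mean g_{\Lambda_k}\quad(k=1,2),
\]
and $\mathcal Kf=z$. The assertions follow, because
$\|g\|\lesssim\omega^{-1}\|f\|$ and $\Gamma_{\Lambda_k}$ is negligible away
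from $\Lambda_k$.
\end{proof}

\subsection{Oscillators and couplings}

Let $(t_1,t_2,t_3)=(-1,1,3)$. Fix $R\ge10$ so large that
\begin{equation}\label{det}
 \det\big((t_k+Rn_j)^{-3}\big)_{k,j=1,2,3}\ne0
\end{equation}
for all distinct $n_1,n_2,n_3\in\{\pm1,\pm2,\pm3\}$. This is possible: by
Taylor expansion, $R^{12}$ times the determinant tends to a nonzero multiple of
the Vandermonde-type determinant $\det(n_j^{-2-k})\neq0$.

We use the four \emph{sites} $y\in\{0,RL,2RL,3RL\}$. Each site carries three
fronts, at $p=y-1,y,y+1$, and two oscillators, one of each sign $\pm$. An
oscillator consists of two species $v_1,v_2$ of weight $\nu$, with speeds
$\mu_1=y$ and $\mu_2=y+1$. This makes $24$ front species, indexed by $\iota$,
and $16$ oscillator species, indexed by $i$. Their fluxes are
\begin{equation}\label{flux}
 Q_i=v_i\Big(\mu_i+\delta(v_1+v_2)+\kappa\sum_\iota C_{i\iota}U_\iota\Big),
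 \qquad
 Q_\iota=Q^p_\iota+\frac{\nu\kappa}{\pi_\iota}\,U_\iota\sum_iC_{i\iota}v_i,
\end{equation}
where $v_1,v_2$ form the oscillator containing $v_i$. This fixes the $c_i$ and
$\pi_i$ of Proposition~\ref{prop}. For any $C_{i\iota}\ge0$, the resulting
matrix $B$ is nonnegative and in detailed balance.

Given bounded $C_{i\iota}$, put $b_i=\sum_\iota C_{i\iota}\bar U_\iota$. Define
$\phi_i(\zeta)$ by $\phi_i(\mu_i)=0$ and
\[
 (\rho\,\Gamma_{\mu_i}\phi_i')(\zeta)=\int_\zeta^\infty k_i\,\Gamma_{\mu_i}
 =-\int_{-1/\eps}^\zeta k_i\,\Gamma_{\mu_i},\qquad
 k_i=b_i'-\av{b_i'}_{\mu_i}\chi_{\mu_i}.
\]
Then $\cT_{\mu_i}\phi_i=k_i$. In the region $|\zeta|\le CL$, the function
$\rho\Gamma_{\mu_i}$ decreases at least by the factor $e^{-s^2/4}$ over a
distance $s$ travelled away from $\mu_i$. Hence
\begin{equation}\label{phi}
 |\phi_i'(\zeta)|\le2\int e^{-(\zeta-\xi)^2/4}|k_i(\xi)|\,\dd\xi .
\end{equation}
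The function $k_i$ is supported within distance $3$ of the sites. So $\phi_i'$
is supported in $|\zeta|\le CL$, $\|\phi_i\|_X\lesssim1$, and $\phi_i'$ is
negligible within distance $L/2$ of every sonic point of every front.

We now choose the $C_{i\iota}$.

\emph{Different sites.} To each front and each of the three other sites we
attach a real parameter $K$. We couple the species $U_+$ of that front to the
species $v_1$ of the two oscillators at the other site. The coefficient is
$\max(K,0)$ for the oscillator of sign $-$, and $\max(-K,0)$ for the one of
sign $+$. All other coefficients between different sites vanish. The $36$
parameters $K$ range over a bounded set independent of $L$.

\emph{Same site.} To each oscillator we attach six bounded parameters $G_{ij}$,
with $i=1,2$ and $j=0,1,2$. For each of the three fronts at its site we take
$C_{i+}=C_0+s_{ip}$ and $C_{i-}=C_0$. The numbers $s_{ip}$ are determined by
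\begin{equation}\label{moments}
 \av{b_i'}_{\mu_i}=\delta G_{i0},\qquad
 \av{\phi_i'}_{\mu_j}=G_{ji}\quad(j=1,2).
\end{equation}
For each $i$, this is a linear $3\times3$ system with uniformly bounded
inverse. Indeed,
\[
 \av{\phi_i'}_{\mu_j}=\int k_i(\zeta)\,\Gamma_{\mu_i}(\zeta)
 \Big(\int_{\mu_i}^\zeta\frac{\Gamma_{\mu_j}}{\rho\,\Gamma_{\mu_i}}\Big)\dd\zeta .
\]
Let $d\to\infty$ and then $L\to\infty$. Up to invertible row operations and
positive column factors, the matrix of the system tends to the matrix of values
of $1$, $\xi$, $e^{\pm\xi}$ at $\xi=-1,0,1$, which is invertible.

Thus the $s_{ip}$ are bounded and affine in $G$. By \eqref{phi}, their
dependence on $K$ is negligible. They do not depend on $C_0$, since
$\bar U_++\bar U_-=1$. We fix $C_0$ so that all coefficients are nonnegative
when $|G_{ij}|\le2$.

The amplitudes of an oscillator will be governed by the map
\[
 \mathrm{LV}_i(a,G)=\dot a_i-a_i\Big(G_{i0}+\sum_{j=1,2}(G_{ii}+G_{ij})a_j\Big)
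\]
from $H^2(\R/P\Z)^2\times\R^6$ to $\HH^2$. It vanishes at $(a^\pm,G^\pm)$,
where $G^\pm_{10}=G^\pm_{21}=\pm1$, $G^\pm_{20}=G^\pm_{12}=\mp1$ and
$G^\pm_{ii}=0$.

\begin{lemma}\label{lem:lv}
The derivative of $\mathrm{LV}$ at $(a^\pm,G^\pm)$ has a bounded right inverse
$\mathcal J^\pm$.
\end{lemma}

\begin{proof}
By time reversal it suffices to treat $a=a^+$. Write the variation of $a_i$ as
$a_i\xi_i$ and divide the $i$th equation by $a_i$. The derivative in $a$
becomes the Fredholm operator
$\xi\mapsto(\dot\xi_1+a_2\xi_2,\ \dot\xi_2-a_1\xi_1)$. Variations of $G$ give
all combinations of $1,a_1,a_2$ in each component.

An element $\psi$ annihilating the range therefore solves
$\dot\psi_1=-a_1\psi_2$, $\dot\psi_2=a_2\psi_1$, and each $\psi_i$ is
$L^2$-orthogonal to $1,a_1,a_2$. The pair $(a_1-1,a_2-1)$ solves the same
trace-free system. Its Wronskian with $\psi$ is constant and has mean zero, so
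$\psi$ is a multiple of it. Orthogonality then forces $\psi=0$.
\end{proof}

\subsection{The fixed point}

Fix $K$. The unknowns are $g\in Y^2$ for each front and
$(\beta,g)\in\HH^2\times Y^2$ for each oscillator, all of norm at most
$\delta^{1/2}$. For a front we set $U=\bar U+\nu\mathcal Kg$. For an oscillator
we set
\begin{gather*}
 (a,G)=(a^\pm,G^\pm)+\mathcal J^\pm\beta,\qquad
 f_i=G_{i0}\,a_i\chi_{\mu_i}+\sum_{j=1,2}(\phi_i'+\phi_j')a_ia_j,\\
 z_i=S_{\mu_i}\big(a_i,\omega(f_i+g_i)\big),\qquad v_i=(1+\kappa\phi_i)z_i .
\end{gather*}
By \eqref{moments},
\begin{equation}\label{zdef}
 \cT_{\mu_i}z_i=\omega(f_i+g_i)
 +\omega\big(\mathrm{LV}_i(a,G)-\av{g_i}_{\mu_i}\big)\chi_{\mu_i}.
\end{equation}
Lemmas \ref{lem:drift} and \ref{lem:front} give
\begin{equation}\label{sizes}
 \|U-\bar U\|_X\lesssim\delta^{14},\qquad\|z_i\|_X\le C,\qquad
 \|z_i'\|+\sup_{|\zeta|\le CL}|z_i-a_i|_\HH\lesssim\omega .
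\end{equation}
These quantities are built from the unknowns by linear and multilinear
operations. So, here and in the rest of this subsection, each bound also holds
for the Lipschitz constant with respect to the unknowns.

By \eqref{d2}, all $40$ components have a positive lower bound. The pair
$(w,B)$ lies in $\mathcal W$. Indeed $\|\bar U\|_X\le CL^{3/2}$, and only the
three fronts at the site $0$ contribute in the limit to
\[
 \mean{\rho\,\Sigma(w)'}_0\to\frac{2(1+2e^{-1/2})}{\sqrt{2\pi}}>1 .
\]

Since $\cT_{\mu_i}\phi_i=b_i'-\delta G_{i0}\chi_{\mu_i}$, equation
\eqref{profile} for $v_i$ is equivalent to
\begin{align*}
 (1+\kappa\phi_i)\cT_{\mu_i}z_i
 &=\omega G_{i0}\chi_{\mu_i}z_i
 +\omega\sum_j(\phi_i+\phi_j+\kappa\phi_i\phi_j)'z_iz_j\\
 &\quad+\kappa^2(b_i\phi_i)'z_i
 +\kappa\big(b_i(1+\kappa\phi_i)+2\rho\phi_i'\big)z_i'\\
 &\quad+\delta\sum_j(1+\kappa\phi_i)(1+\kappa\phi_j)(z_iz_j)'
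 +\kappa\Big(v_i\sum_\iota C_{i\iota}(U_\iota-\bar U_\iota)\Big)'+e_i .
\end{align*}
By \eqref{sizes}, the first line of the right-hand side is
$\omega f_i+\cO(\omega\kappa)$ in $Y$, and the other lines are
$\cO(\omega\delta)$. The equation therefore reads
$\cT_{\mu_i}z_i=\omega(f_i+\mathcal R_i)$ with $\mathcal R_i=\cO(\delta)$. In
view of \eqref{zdef}, it holds as soon as
\begin{equation}\label{fp1}
 g_i=\mathcal R_i,\qquad
 \beta_i=\big(\beta_i-\mathrm{LV}_i(a,G)\big)+\av{\mathcal R_i}_{\mu_i}.
\end{equation}
The term in parentheses is a fixed polynomial in $\beta$ which vanishes to
second order at $0$.

For a front, let $Q^{(2)}$ be the quadratic part of $Q^p$. We impose
\begin{align}
 g_\iota&=\frac\kappa{\pi_\iota}\Big(U_\iota\sum_iC_{i\iota}v_i\Big)'
 +\nu\,Q^{(2)}_\iota(\mathcal Kg)'
 +\frac1\nu\big(e-\cT_0\bar U+Q^p(\bar U)'\big)_\iota\notag\\
 &=\frac\kappa{\pi_\iota}\Big(\bar U_\iota\sum_iC_{i\iota}v_i\Big)'
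 +\cO(\delta^8),\label{fp2}
\end{align}
where we used $\nu\omega^{-4}=\delta^8$. If in addition $\Pi g=0$, then
\eqref{profile} holds for this front by Lemma~\ref{lem:front}.

The right-hand sides of \eqref{fp1} and \eqref{fp2} have size $\cO(\delta)$ and
Lipschitz constant $\cO(\delta^{1/2})$. The contraction principle gives a
unique solution. It has size $\cO(\delta)$ and depends continuously on $K$. It
remains to choose $K$ so that $\Pi g=0$ for every front.

\subsection{Balance at the sonic points}

\begin{lemma}\label{lem:force}
Let $\Lambda$ be a sonic point of any front. For the solution just constructed
and an oscillator of sign $\pm$,
\[
 \mean{v_i'}_\Lambda=\mp\frac{\mathcal A\,\delta^4}
 {(\Lambda-\mu_i)(\Lambda-\mu_1)(\Lambda-\mu_2)}+\cO(\delta^5).
\]
\end{lemma}

\begin{proof}
On $I=\{|\zeta-\Lambda|\le L/2\}$, the function $b_i$ is constant and $\phi_i'$
is negligible. By \eqref{sizes}, $v_i'=\cO(\delta^3)$ in $L^2(I;\HH)$ and
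$v_i=a_i+\cO(\delta^2)$ in $L^\infty(I;\HH)$. We integrate the equation for
$v_i$ against $\Gamma_\Lambda$, using
$\cT_{\mu_i}=\cT_\Lambda+(\Lambda-\mu_i)\pa_\zeta$ and \eqref{avg}. This gives
\begin{equation}\label{force}
 \omega\,\pa_\theta\av{v_i}_\Lambda+(\Lambda-\mu_i)\av{v_i'}_\Lambda
 =\delta\sum_{j=1,2}\big(a_i\av{v_j'}_\Lambda+a_j\av{v_i'}_\Lambda\big)
 +\cO(\delta^5).
\end{equation}
In particular,
$\av{v_i'}_\Lambda=-\omega\dot a_i/(\Lambda-\mu_i)+\cO(\delta^4)$ in
$L^2(\R/P\Z)$. Insert this into the right-hand side of \eqref{force} and
average over $\theta$. The first term on the left disappears, and so does the
leading part of the term $j=i$. The means of $a_1\dot a_2$ and $-a_2\dot a_1$
both equal $\pm\mathcal A+\cO(\delta)$. We are left with
\[
 (\Lambda-\mu_i)\mean{v_i'}_\Lambda=\mp\mathcal A\,\delta\omega
 \Big(\frac1{\Lambda-\mu_2}-\frac1{\Lambda-\mu_1}\Big)+\cO(\delta^5),
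\]
and $\mu_2-\mu_1=1$.
\end{proof}

Consider a front at the site $y$. By \eqref{fp2} and Lemma~\ref{lem:front},
\[
 \Pi_kg=\kappa\sum_{\iota=\pm}
 \frac{l_{k,\iota}\bar U_\iota(\Lambda_k)}{\pi_\iota}
 \sum_iC_{i\iota}\mean{v_i'}_{\Lambda_k}+\cO(\delta^8).
\]
Up to $\cO(\delta)$, the coefficients $C_{i\iota}$ within the site equal their
values at $G=G^\pm$, $K=0$. Let $y_1,y_2,y_3$ be the other sites, and let
$K^p\in\R^3$ collect the parameters of this front. Lemma~\ref{lem:force} yields
\[
 L^3\delta^{-6}\,\Pi g=\mathbf M K^p+\mathbf m+\cO(\delta),\qquad
 \mathbf M_{kj}=\frac{\mathcal A\,l_{k,+}\bar U_+(\Lambda_k)\,L^3}
 {5(\Lambda_k-y_j)^2(\Lambda_k-y_j-1)},
\]
where $\mathbf m$ is independent of $K$ and $|\mathbf m|\le C$. By \eqref{lk}
and \eqref{det}, $\mathbf M$ tends to an invertible matrix as $L\to\infty$.

The $36$ conditions $\Pi g=0$ thus take the form
$K^p=-\mathbf M^{-1}\mathbf m+\cO(\delta)$, with an error that is continuous in
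$K$. Brouwer's theorem solves them in a cube of $\R^{36}$ whose size is
independent of $L$. This proves Proposition~\ref{prop}. \qed

\section{From the profile to the blow-up}

We now prove Theorem~\ref{thm:blow}. Fix $L$ and $d\ge d_0(L)$. From here on,
constants may depend on both.

\subsection{An unbounded solution in the whole space}

Let $\alpha>0$ be small. We add a species with index $0$ and set, for
$1\le i,j\le40$,
\begin{equation}\label{A}
 A_{00}=\frac12,\qquad A_{i0}=1+\eps c_i,\qquad
 A_{0i}=\alpha\sigma\pi_iA_{i0},\qquad A_{ij}=\eps B_{ij}+\frac\alpha{\pi_i}.
\end{equation}
If $\sigma>0$ and $B$ is as in Proposition~\ref{prop}, these coefficients are
positive and satisfy \eqref{db} with $\pi_0=1/(\alpha\sigma)$. We look for a
solution of $\pa_tV=\Delta F(V)$ on $(-\infty,0)\times\R^d$ of the form
\begin{equation}\label{V}
 V(t,x)=\frac{w(\theta,\zeta)}{\big((-t)(1+\rho)\big)^\alpha},\qquad
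 \theta=-\omega\log(-t),\qquad
 \frac{|x|^2}{2d\,(-t)^{1-\alpha}}=\frac\rho{(1+\rho)^\alpha}.
\end{equation}
In the variable $s=|x|^2/(2d)$, the radial Laplacian is
$\eps^2s\pa_s^2+\pa_s$. The chain rule then gives the equation
\[
 \omega\pa_\theta w+\alpha w+(1-\alpha)\rho\,\mathcal D_1w
 =(\eps^2\rho\,\mathcal D_1+1)\mathcal D_2F(w),\qquad
 \mathcal D_j=\pa_\rho+\alpha\,\frac{\rho\pa_\rho-j}{1+(1-\alpha)\rho}.
\]
Collecting the terms with a factor $\alpha$, we rewrite it as
\begin{equation}\label{weq}
 \cT_0w_i=(\rho\pa_\zeta^2+\eps^{-1}\pa_\zeta)\big(F_i(w)-w_i\big)
 +\alpha\,\mathcal E_\alpha\big(w_i,F_i(w)\big),\qquad0\le i\le40 .
\end{equation}
Here $\mathcal E_\alpha$ is a linear differential operator. Its coefficients of
orders $2$, $1$ and $0$ are bounded by $C\rho$, $C$ and $C/(1+\rho)$
respectively. It is therefore bounded from $X^2$ to $Y$, uniformly in $\alpha$.
Moreover, in $Y$,
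\[
 \mathcal E_\alpha(1,\tfrac12)\to-\frac2{1+\rho}+\frac{\eps^2\rho}{(1+\rho)^2}<0
 \qquad\text{as }\alpha\to0 .
\]

Take $((w_i)_{i\ge1},B)\in\mathcal W$ and put $w_0=1+\alpha z$. For $i=0$,
equation \eqref{weq} becomes
\[
 \cT_0z=\sigma f_1+f_2+\alpha\mathcal N(z,\sigma,w),\qquad
 f_1=\rho\Sigma''+\eps^{-1}\Sigma',\qquad f_2=\mathcal E_\alpha(1,\tfrac12).
\]
Since $X$ is an algebra, $\mathcal N$ is bounded and Lipschitz into $Y$ on
bounded sets, uniformly in $\alpha$. Also
$\mean{f_1}_0=\eps^{-1}\mean{\rho\Sigma'}_0\ge\eps^{-1}$ and
$\mean{f_2}_0\le-c$. For $g$ in the unit ball of $Y$, define
\[
 \sigma=-\frac{\mean{f_2+g}_0}{\mean{f_1}_0},\qquad
 z=S^0_0(\sigma f_1+f_2+g).
\]
For small $\alpha$, the equation $g=\alpha\mathcal N(z,\sigma,w)$ is solved by
contraction. This yields $z$ and $\sigma>0$ which are bounded and Lipschitz on
$\mathcal W$, uniformly in $\alpha$.

With this choice, the equations \eqref{weq} for $i\ge1$ take the form
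\eqref{profile}, where $e=\eps\rho Q(w)''+O(\alpha)$. The first term has size
and Lipschitz constant at most $\eps L^C\le e^{-L}/2$. Hence
Proposition~\ref{prop} applies for small $\alpha$. It provides the coefficients
\eqref{A} and a solution $w\in X^{41}$ of \eqref{weq} with positive lower
bounds.

Put
\[
 \gamma=\frac{2\alpha}{1-\alpha},\qquad r=|x|+(-t)^{1/(2+\gamma)},\qquad
 \vartheta^{2+\gamma}=e^{-P/\omega}.
\]
By \eqref{V},
\begin{equation}\label{dss}
 c\,r^{-\gamma}\le V_i\le C\,r^{-\gamma},\qquad
 V(t,x)=\vartheta^\gamma V(\vartheta^{2+\gamma}t,\vartheta x).
\end{equation}
Up to an error of size $\eps L^C+O(\alpha)$, the Jacobian $DF(w)$ is the map
$\xi\mapsto(\xi_0,(\xi_i+w_i\xi_0)_{i\ge1})$. It is thus uniformly positive
definite for the scalar product $L^5\xi_0^2+\sum_{i\ge1}\xi_i^2$, which we use
from now on.

If $n>41$, split the last species into $n-40$ equal parts, with the same
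coefficients and the same $\pi_i$. Give each part the weight $n-40$ in the
scalar product. All the above properties persist, because $DF$ acts as a
positive scalar on variations of the parts with zero sum.

Let $\mathcal C$ be the set of positive vectors $u$ for which $DF(u)$ is
positive definite. It is an open convex cone, since $DF$ is linear, and
$r^\gamma V$ stays in a compact subset of it.

\begin{lemma}\label{lem:smooth}
The function $V$ extends to a smooth solution on
$((-\infty,0]\times\R^d)\setminus\{(0,0)\}$, and
$|\pa_t^k\nabla^jV|\le C_{jk}\,r^{-\gamma-j-(2+\gamma)k}$.
\end{lemma}

\begin{proof}
As $w\in X$, the function $V$ is continuous with $\nabla V\in L^2_{\rm loc}$
for $t<0$. It solves the equation for $x\ne0$. The axis $x=0$ is removable,
because $V$ is locally bounded and $d\ge3$. Since $\cT_0w\in Y$, the proof of
\eqref{d2} shows that $w(\cdot+\omega\log\zeta,\zeta)$ converges in $\HH$ as
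$\zeta\to\infty$. When $t\to0$ with $x\ne0$, the product $(-t)\zeta$ has a
positive limit, locally uniformly in $x$. So $V$ extends continuously to $t=0$,
$x\ne0$.

Continuous weak solutions of a strongly parabolic system
$\pa_tV=\operatorname{div}(DF(V)\nabla V)$ are smooth. Their interior estimates
on backward cylinders depend only on the system, the range of $V$ and its
modulus of continuity; see \cite{GG} for the H\"older estimate and \cite{Sch}
for the Schauder estimates. This gives smoothness up to $t=0$, and the bounds
follow from \eqref{dss}.
\end{proof}

\subsection{The linearised equation}

To a point $(t_0,x_0)$ with $r_0=r(t_0,x_0)$ we attach the cylinder
\[
 \{t_0-r_0^{2+\gamma}<t\le t_0,\ |x-x_0|<r_0/4\},
\]
intersected with the domain under consideration and rescaled to unit size. For
$N\in(-\gamma,0)$, let $\|z\|_{\mathcal X}$ be the supremum over these
cylinders of $r_0^{-N}$ times the rescaled parabolic $C^{2+1/2,\,1+1/4}$ norm.
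Let $\|f\|_{\mathcal Y}$ be the supremum of $r_0^{2+\gamma-N}$ times the
rescaled $C^{1/2,\,1/4}$ norm.

\begin{lemma}\label{lem:floquet}
For some $N\in(-\gamma,0)$, the operator $\mathcal Pz=\pa_tz-\Delta(DF(V)z)$ on
$(-\infty,0)\times\R^d$ has a bounded right inverse
$\mathcal P^{-1}:\mathcal Y\to\mathcal X$.
\end{lemma}

\begin{proof}
We use a Floquet argument. Put $j(x)=(1+|x|^2)^{1/2}$,
$H=L^2(\R^d,j^{-d}\dd x)$ and $t_k=-\vartheta^{(2+\gamma)k}$. On $[t_0,t_1]$,
the matrix $DF(V)$ is of size $j^{-\gamma}$ and coercive of that order, and its
gradient is $O(j^{-\gamma-1})$. By Lions' theorem, the Cauchy problem for
$\mathcal Pz=f$ is well posed in $H$. For $f=0$ it satisfies
\begin{equation}\label{energy}
 \frac{\dd}{\dd t}\|z\|_H^2+c\|j^{-\gamma/2}\nabla z\|_H^2\le C\|j^{-1}z\|_H^2 .
\end{equation}
Let $\mathcal M$ be the map $z(t_0)\mapsto z(t_1,\vartheta\,\cdot)$ for $f=0$.

Consider a sequence of initial data in the unit ball of $H$ which tends weakly
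to zero. By interior regularity, the solutions tend to zero locally uniformly
on $(t_0,t_1]\times\R^d$. So the time integral of the right-hand side of
\eqref{energy} tends to zero. The rescaling replaces the weight $j^{-d}$ by
$(\vartheta^2+|x|^2)^{-d/2}$, and the ratio of these weights tends to $1$ at
infinity. The upper limit of the norms of the images under $\mathcal M$ is
therefore at most $1$.

It follows that $\mathcal M$ has essential norm at most $1$, so its spectrum
outside the closed unit disc is countable. Choose $N\in(-\gamma,0)$ such that
the spectrum misses the circle of radius $\vartheta^N>1$.

For $f\in\mathcal Y$, the equation $\mathcal Pz=f$ amounts to a recursion
\[
 Z_{k+1}=\mathcal MZ_k+G_k,\qquad Z_k=z(t_k,\vartheta^k\cdot),\qquad k\in\Z,
\]
with $\|G_k\|_H\le C\vartheta^{Nk}\|f\|_{\mathcal Y}$. We solve it forwards on
the spectral subspace inside the circle, and backwards on the one outside. This
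gives $\|Z_k\|_H\le C\vartheta^{Nk}\|f\|_{\mathcal Y}$. Consequently,
\[
 r_0^{-d}\int_{|x|\le2r_0}|z(t,x)|^2\,\dd x
 \le C(-t)^{2N/(2+\gamma)}\|f\|_{\mathcal Y}^2
 \qquad\text{for }0<-t\le3r_0^{2+\gamma}.
\]
The exponent is larger than $-1$. So the root mean square of $z$ on each
cylinder, enlarged by a factor $2$, is at most $Cr_0^N\|f\|_{\mathcal Y}$.
After rescaling, the coefficients are uniformly parabolic and uniformly smooth
there, by Lemma~\ref{lem:smooth}. The interior Schauder estimate \cite{Sch}
bounds the $C^{2+1/2,\,1+1/4}$ norm of $z$ by its $L^2$ norm and the
$C^{1/2,\,1/4}$ norm of $f$ on the enlarged cylinder. This proves the lemma.
\end{proof}

\subsection{Transfer to the torus}

Using a cut-off, interpolate between $V$ on $\{|x|\le0.4\}$ and a constant
vector of $\mathcal C$ on $\{|x|\ge0.45\}$. The result $V_1$ is defined on the
torus and takes values in $\mathcal C$. Its residual
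$E_1=\pa_tV_1-\Delta F(V_1)$ is smooth up to $t=0$ and vanishes for
$|x|\le0.4$. Put $\bar V=V_1-tE_1(0,\cdot)$. The residual $E$ of $\bar V$ has
the same properties and also vanishes at $t=0$. We work on $[-T,0)\times\T^d$
with $T$ small. Then $r^\gamma\bar V$ stays in a compact subset of
$\mathcal C$, and $\|E\|_{\mathcal Y}\to0$ as $T\to0$.

We claim that $\bar{\mathcal P}z=\pa_tz-\Delta(DF(\bar V)z)$ has a right
inverse from $\mathcal Y$ to $\mathcal X$ which is bounded uniformly for small
$T$. Let $\eta_1$ equal $1$ on $\{|x|\le0.3\}$ and be supported in
$\{|x|<0.4\}$. Given $f$, extend $\eta_1f$ to $t<-T$ by
\[
 (\eta_1f)(-T,x)\,\psi\big(r(t,x)/r(-T,x)\big),
\]
where $\psi$ is smooth, $\psi(1)=1$ and $\psi=0$ on $[2,\infty)$. This
extension is bounded in $\mathcal Y$, uniformly in $T$. Put
$z_1=\eta_1\mathcal P^{-1}(\eta_1f)$. Then $f-\bar{\mathcal P}z_1$ vanishes for
$|x|\le0.3$.

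Let $\tilde{\mathcal P}$ be a strongly parabolic operator with smooth
coefficients which equals $\bar{\mathcal P}$ for $|x|\ge0.1$. Solve
$\tilde{\mathcal P}z_2=f-\bar{\mathcal P}z_1$ with $z_2(-T)=0$. Let $\eta_2$
equal $0$ on $\{|x|\le0.1\}$ and $1$ on $\{|x|\ge0.2\}$. Then
\[
 \bar{\mathcal P}(z_1+\eta_2z_2)=f+[\tilde{\mathcal P},\eta_2]z_2 .
\]
Schauder theory bounds the unweighted $C^{2+1/2,\,1+1/4}$ norm of $z_2$ by
$C\|f\|_{\mathcal Y}$, whence $|z_2|\le CT\|f\|_{\mathcal Y}$. The commutator
has order one. By interpolation, the last term is at most
$CT^c\|f\|_{\mathcal Y}$ in $\mathcal Y$. A Neumann series proves the claim.

Let $D=\operatorname{diag}(D_i)$. Since $F$ is quadratic, $u=\bar V+z$ solves
\eqref{skt} if
\[
 \bar{\mathcal P}z=\Delta F(z)+D\Delta z+D\Delta\bar V-E .
\]
Because $N>-\gamma$, the map $z\mapsto\Delta F(z)$ is a bounded quadratic map
from $\mathcal X$ to $\mathcal Y$. The Laplacian is bounded between the same
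spaces. Because $N<0$, we have $\Delta\bar V\in\mathcal Y$. For $T$ and $|D|$
small, the contraction principle therefore gives a solution $z$ which is as
small in $\mathcal X$ as we wish. Then $r^\gamma u$ stays in a compact subset
of $\mathcal C$. In particular $cr^{-\gamma}\le u_i\le Cr^{-\gamma}$, and $u$
is smooth for $-T<t<0$ by Schauder theory.

Finally, for $\mu>0$ the function $\mu\,u(\mu t,x)$ solves \eqref{skt} with the
same matrix $A$ and with $D$ replaced by $\mu D$. This removes the smallness of
$D$. Starting at an interior time and shifting the time origin completes the
proof of Theorem~\ref{thm:blow}. \qed

\begin{thebibliography}{99}

\bibitem{BGZ} X.~Bai, H.~Guo, M.~Zhou, Global classical solutions and uniform
boundedness for the two-species SKT system, arXiv:2612.32914.

\bibitem{BBM} V.~Bansaye, A.~Bertolino, A.~Moussa, Stability of
non-conservative cross diffusion model and approximation by stochastic particle
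systems, arXiv:2510.07138.

\bibitem{BMM} V.~Bansaye, A.~Moussa, F.~Mu\~noz-Hern\'andez, Stability of a
cross-diffusion system and approximation by repulsive random walks: a duality
approach, arXiv:2109.07146.

\bibitem{CDJ} X.~Chen, E.~S.~Daus, A.~J\"ungel, Global existence analysis of
cross-diffusion population systems for multiple species, Arch. Ration. Mech.
Anal. 227 (2018) 715--747.

\bibitem{CJ} X.~Chen, A.~J\"ungel, Weak-strong uniqueness of renormalized
solutions to reaction-cross-diffusion systems, Math. Models Methods Appl. Sci.
29 (2019) 237--270.

\bibitem{CJW} X.~Chen, A.~J\"ungel, L.~Wang, The Shigesada--Kawasaki--Teramoto
cross-diffusion system beyond detailed balance, arXiv:2207.09876.

\bibitem{CGMN} C.~Collot, T.-E.~Ghoul, N.~Masmoudi, V.~T.~Nguyen,
Collapsing-ring blowup solutions for the Keller--Segel system in three
dimensions and higher, arXiv:2112.15518.

\bibitem{DDD} E.~S.~Daus, L.~Desvillettes, H.~Dietert, About the entropic
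structure of detailed balanced multi-species cross-diffusion equations,
J. Differential Equations 266 (2019) 3861--3882; arXiv:1803.09808.

\bibitem{DHJ} G.~Dhariwal, F.~Huber, A.~J\"ungel, Global martingale solutions
for a stochastic Shigesada--Kawasaki--Teramoto population model,
arXiv:2012.12765.

\bibitem{DH} B.~Du, P.~Huang, A triangle condition for the
Shigesada--Kawasaki--Teramoto cross-diffusion system, arXiv:2612.03392.

\bibitem{GG} M.~Giaquinta, E.~Giusti, Partial regularity for the solutions to
nonlinear parabolic systems, Ann. Mat. Pura Appl. 97 (1973) 253--266.

\bibitem{JZ} A.~J\"ungel, A.~Zurek, A convergent structure-preserving
finite-volume scheme for the Shigesada--Kawasaki--Teramoto population system,
SIAM J. Numer. Anal. 59 (2021) 2286--2309.

\bibitem{LM} T.~Lepoutre, A.~Moussa, Entropic structure and duality for
multiple species cross-diffusion systems, Nonlinear Anal. 159 (2017) 298--315.

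\bibitem{Moo} C.~Mooney, Finite time blowup for parabolic systems in two
dimensions, arXiv:1604.05616.

\bibitem{Sch} W.~Schlag, Schauder and $L^p$ estimates for parabolic systems via
Campanato spaces, Comm. Partial Differential Equations 21 (1996) 1141--1175.

\bibitem{SKT} N.~Shigesada, K.~Kawasaki, E.~Teramoto, Spatial segregation of
interacting species, J. Theoret. Biol. 79 (1979) 83--99.

\bibitem{Sim} J.~Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura
Appl. 146 (1987) 65--96.

\bibitem{SJ} J.~Star\'a, O.~John, Some (new) counterexamples of parabolic
systems, Comment. Math. Univ. Carolin. 36 (1995) 503--510.

\end{thebibliography}

\end{document}
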